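\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Sine}{\mathrm{Sine}}
\newcommand{\tb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\Ree}{Re}
\DeclareMathOperator{\Imm}{Im}
\DeclareMathOperator{\dist}{dist}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
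\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\title{Convergent Series Formulas\\ for the Gap Probabilities of the $\Sine_\beta$ Process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The probability that an interval of length $\lambda$ contains a given number of points of the $\Sine_\beta$ process is known in terms of Fredholm determinants and Painlev\'e transcendents when $\beta=1,2,4$. For general $\beta$, it has been described through stochastic representations and asymptotic formulas.

We give a series formula for these probabilities for every $\beta>0$. Its constants are products of gamma functions and finite trigonometric sums, and its remaining coefficients are generated by a rational recursion. The series converges for all $\lambda>0$, provided that its terms are grouped when $\beta$ is rational or a Liouville number. It yields the level spacing density and the pair correlation function, and it shows that all counting probabilities extend holomorphically to $\Ree\beta>0$.

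The proof starts from the null-state equation for an averaged characteristic polynomial. In a suitable M\"obius coordinate, this equation becomes a recursion whose solutions can be bounded uniformly in the number of particles. The constants are found by letting an arc shrink to a point, and the small divisors are handled by the maximum principle in $\beta$.
\end{abstract}

\tableofcontents

\section{Introduction}

The $\Sine_\beta$ process is the bulk scaling limit of the one-dimensional log-gas at inverse temperature $\beta>0$ \cite{KS,VV09}. Its most basic local statistics are the probabilities $E_\beta(j;\lambda)$ that an interval of length $\lambda$ contains exactly $j$ points. The gap probability $E_\beta(0;\lambda)$ determines the distribution of the spacing between consecutive levels, and the whole family determines the pair correlation function.

For $\beta=1,2,4$, the computation of these quantities goes back to Gaudin, Mehta and Dyson; see \cite{Mehta,Forrester}. They are expressed through Fredholm determinants, and by the work of Jimbo, Miwa, M\^ori and Sato \cite{JMMS}, through a Painlev\'e~V transcendent. For $\beta=2$, Gamayun, Iorgov and Lisovyy \cite{GIL} found a complete expansion of the form $\sum_k c_k\lambda^{k^2}B_k(\lambda)$, with explicit constants $c_k$ and power series $B_k$; see also \cite{LNR}. All of this depends on a determinantal or Pfaffian structure, which is not available for general $\beta$.

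The general case has mostly been approached through the diffusions of Killip and Stoiciu \cite{KS} and of Valk\'o and Vir\'ag \cite{VV09}. The large gap asymptotics were found in \cite{VV10}, and their constant term in the recent preprint \cite{Gap}; see also \cite{Ind} for recent work on spacings. Assiotis and Najnudel \cite{AN} expressed all correlation functions as expectations of a random entire function and found their leading behavior at short distances. Fang \cite{Fang} obtained the first corrections to this behavior. Qu and Valk\'o \cite{QV} characterized the pair correlation function by an infinite system of ODEs, and Assiotis \cite{As} found its leading term at large distances. For even integers $\beta$, convergent series for correlation functions are given in \cite[Chapter 13]{Forrester} and \cite{QV}. To our knowledge, no convergent expansion of $E_\beta(j;\lambda)$ with explicit coefficients was known for general $\beta$.

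A separate line of work concerns a fixed number of particles. The relevant Selberg-type integrals satisfy differential equations that originate with Aomoto \cite{Aomoto} and Kaneko \cite{Kaneko}. Forrester and Rains \cite{FR} wrote them as a Fuchsian system and studied its connection problem, and Forrester and Kumar \cite{FK} used them to compute gap probabilities recursively. The size of the system grows with the number of particles, and these works do not treat the bulk limit of the resulting expansions for general $\beta$.

In this paper we compute $E_\beta(j;\lambda)$ for all $\beta>0$, $j\ge0$ and $\lambda>0$. For the gap probability, the answer is
\begin{equation}\label{intro}
E_\beta(0;\lambda)=1-\frac1{2\pi}\sum_{k,n\ge0}M_k\,W_k(0)\,A^{(k)}_{n,0}\,\frac{\lambda^{\sigma_k+2n+1}}{\sigma_k+2n+1},
\qquad \sigma_k=k+\frac\beta2k(k+1).
\end{equation}
Here $M_k$ is a product of gamma functions, $W_k$ is a polynomial with trigonometric coefficients, and $A^{(k)}_{n,0}$ is a rational function of $\beta$ given by a finite recursion. If $\beta$ is irrational and not a Liouville number, the series converges absolutely for every $\lambda$. If $\beta$ is rational, individual terms may have poles. These cancel among terms with the same exponent, which may produce powers of $\log\lambda$, and the grouped series again converges absolutely. For Liouville numbers, the partial sums converge along an explicit set of cutoffs. The precise statement is Theorem~\ref{main}.

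Our method resembles the one in Zhan's work on the partition functions of three SLE curves \cite{Zhan}. There, M\"obius normalization turns null-state equations into recursions for an array of coefficients. The array is estimated by induction on the degree, and functions of fewer marked points are recovered on the boundary of the domain of cross-ratios. The gap probability has no marked point that carries a null-state equation, so we add one by inserting a characteristic polynomial, and remove it at the end by merging it with an endpoint of the gap. The choice of coordinate matters. In ours, the equation is a perturbation of the Jacobi operator whose norm is bounded uniformly in the number of particles (Lemma~\ref{operator}).

Two difficulties have no counterpart in \cite{Zhan}. First, the recursion has one solution for each $k$, so infinitely many constants must be determined. We obtain them by continuing the exponents at the endpoints of the gap to a range in which a prescribed number of particles is attracted to it. This step uses the contour argument of Dotsenko and Fateev \cite{DF}. Second, the recursion has small divisors. We estimate it on contours in the complex $\beta$-plane that avoid them, and then apply the maximum principle. As in \cite{Zhan}, the coefficients are given by a recursion, and we do not claim a closed product formula for them.

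\vspace{1em}
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:reduction} derives the null-state equation and states the main theorem. Section~\ref{sec:recursions} constructs the series solutions, and Section~\ref{sec:degeneration} finds the combination of them that represents the counting statistics. The uniform estimates are proved in Section~\ref{sec:estimates}. In Section~\ref{sec:extension} we pass to the limit and complete the proof for all $\beta>0$. Section~\ref{sec:special} lists the first terms and compares them with known expansions.

\section{Counting Probabilities and Their Reduction}\label{sec:reduction}

Throughout, $\gamma=\beta/2$, $\langle u\rangle=(1+u^2)^{1/2}$, and $\Delta(u)=\prod_{i<j}(u_i-u_j)$. The circular $\beta$-ensemble consists of $n$ angles $\varphi_1,\dots,\varphi_n$ with joint density proportional to $\prod_{i<j}|e^{i\varphi_i}-e^{i\varphi_j}|^\beta$. Killip and Stoiciu \cite{KS} proved that the points $n\varphi_j$, with $\varphi_j\in(-\pi,\pi]$, converge in distribution to a translation invariant point process of intensity $1/(2\pi)$. This is the $\Sine_\beta$ process of \cite{VV09}; see \cite{Nakano,VV17}. Let $\cN_n(\theta)$ be the number of angles in $(0,\theta)$, and let $\cN(\lambda)$ be the number of points of $\Sine_\beta$ in $(0,\lambda)$. Then $E_\beta(j;\lambda)=\PP[\cN(\lambda)=j]$, and
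\begin{equation}\label{KS}
\cN_n(\lambda/n)\to\cN(\lambda)\quad\text{in distribution.}
\end{equation}

We will use two forms of Selberg's integral; see \cite[Section 1]{FW}. For $a,b>-1$ and $\gamma>0$,
\begin{equation}\label{Selberg}
\frac1{k!}\int_{(0,1)^k}\prod_{i}x_i^a(1-x_i)^b\,|\Delta(x)|^{2\gamma}dx
=\prod_{i=1}^k\frac{\Gamma(1+a+\gamma(i-1))\Gamma(1+b+\gamma(i-1))\Gamma(\gamma i)}{\Gamma(2+a+b+\gamma(k+i-2))\Gamma(\gamma)}.
\end{equation}
For $\Ree\gamma>0$ and $\Ree(2\nu-1-2\gamma(n-1))>0$, the integral $Z_n(\nu):=\int_{\R^n}\prod_j\langle u_j\rangle^{-2\nu}|\Delta(u)|^{2\gamma}du$ equals
\begin{equation}\label{Cauchy}
Z_n(\nu)=(2\pi)^n2^{\gamma n(n-1)-n(2\nu-1)}\prod_{j=0}^{n-1}\frac{\Gamma(2\nu-1-\gamma(n+j-1))\Gamma(1+\gamma(j+1))}{\Gamma(\nu-\gamma j)^2\,\Gamma(1+\gamma)}.
\end{equation}

\subsection{Reduction to a null-state equation}

Let $\omega\in\C$, $N\ge1$ and $n=N+1$. By telescoping, $\omega^{\cN_n(\theta)}-1$ equals $\omega-1$ times the sum, over the angles $\varphi_j\in(0,\theta)$, of $\omega$ raised to the number of angles in $(\varphi_j,\theta)$. Rotation invariance then gives
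\begin{equation}\label{Palm}
\EE\,\omega^{\cN_{N+1}(\theta)}=1+(\omega-1)\frac{N+1}{2\pi}\int_0^\theta T_N(\varphi)\,d\varphi .
\end{equation}
Here $T_N(\theta)$ is the generating function of the number of angles in $(0,\theta)$, given that one angle is equal to $0$. The other $N$ angles have density proportional to $\prod_j|1-e^{i\varphi_j}|^\beta\prod_{i<j}|e^{i\varphi_i}-e^{i\varphi_j}|^\beta$.

For $0<\theta<\pi$, set
\[
u_j=\cot(\varphi_j/2),\qquad t=\tan(\theta/2),\qquad s=\sin(\theta/2).
\]
Then $\varphi_j\in(0,\theta)$ if and only if $tu_j>1$. We attach exponents $a$ and $b$ to the two ends of the arc, and add a variable $X$. Let $\nu=1+\gamma(N-1)+(a+b)/2$, and let $w(v)=|1-v|^b$ for $v<1$ and $w(v)=\omega|1-v|^b$ for $v>1$. Define
\begin{equation}\label{P}
\cP(t,X)=\sum_{p=0}^N\cP_p(t)X^p:=\int_{\R^N}\prod_{j=1}^N(1-tXu_j)\,\Phi(u)\,du,
\qquad
\Phi(u):=|\Delta(u)|^{2\gamma}\prod_{j=1}^N\frac{w(tu_j)}{\langle u_j\rangle^{2\nu}}.
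\end{equation}
The inserted product is the characteristic polynomial at the point $y=1/(tX)$, up to normalization. Thus $X$ is a M\"obius coordinate in which the ends of the arc are $0$ and $1$.

Since $|\Delta(u)|\le C\prod_j\langle u_j\rangle^{N-1}$, the integral $\cP_0$ converges on
\[
\Omega:=\{(a,b,\gamma)\in\C^3:\Ree a>-1,\ \Ree b>-1,\ \Ree\gamma>0\},
\]
and all the $\cP_p$ converge if in addition $\Ree a>0$. The substitution $v_j=tu_j$ shows that they are smooth in $t>0$ and, together with their $t$-derivatives, holomorphic in $(a,b,\gamma)$. We have $|e^{i\varphi_i}-e^{i\varphi_j}|=2|u_i-u_j|/(\langle u_i\rangle\langle u_j\rangle)$, $|1-e^{i\varphi_j}|=2/\langle u_j\rangle$ and $|d\varphi_j|=2\,du_j/\langle u_j\rangle^2$. Therefore
\begin{equation}\label{TN}
T_N(\theta)=\cP_0(t)/Z_N(\nu)\qquad\text{when }(a,b)=(2\gamma,0)\text{ and }\gamma>0.
\end{equation}

Put $d_p=p(a+\gamma(p-1))$ and $\sigma_p=d_p+(b+1)p$. Define two operators on the polynomials of degree at most $N$ by
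\begin{align}
\cJ X^p&=\sigma_pX^p-d_pX^{p-1},\label{J}\\
KX^p&=(bN+p)X^p-(N-p)\big(\gamma(N-p-1)+b\big)X^{p+1}+\gamma(N-p)(N-p-1)X^{p+2}.\label{K}
\end{align}

\begin{Proposition}\label{null}
If $(a,b,\gamma)\in\Omega$ and $\Ree a>0$, then
\begin{equation}\label{ODE}
s\,\partial_s\cP=\cJ\cP+\frac{s^2}{1-s^2}\,K\cP,\qquad 0<s<1.
\end{equation}
\end{Proposition}

\begin{proof}
By the identity theorem, we may assume that $a,b,\gamma$ have large real parts. Then there are no boundary terms below. Let $z=1/t$, $\chi(y)=\prod_j(y-u_j)$, and $\Pi(z,y)=t^{-bN}\int\chi\Phi\,du$. In $\Pi$, the variable $z$ enters through the factors $|u_j-z|^b$. We expand the identity
\[
0=\int_{\R^N}\sum_j\partial_{u_j}\Big((1+u_j^2)\frac{\chi(y)}{y-u_j}\,\Phi\Big)du,
\]
noting that $\chi(y)/(y-u_j)$ does not depend on $u_j$. The terms are collected by means of
\[
\sum_j\frac{u_j\chi}{y-u_j}=y\chi'-N\chi,\qquad
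2\sum_{i\ne j}\frac{(1+u_j^2)\chi}{(y-u_j)(u_j-u_i)}=(1+y^2)\chi''-N(N-1)\chi,
\]
\[
\frac{1+u^2}{(y-u)(u-z)}=\frac1{y-z}\Big(\frac{1+y^2}{y-u}+\frac{1+z^2}{u-z}\Big)-1.
\]
The result is the null-state equation
\begin{equation}\label{BPZ}
(1+z^2)\partial_z\Pi=(y-z)\Big[\gamma(1+y^2)\partial_y^2-2(\nu-1)y\partial_y+N\big(\gamma(N-1)+a\big)\Big]\Pi+b(1+y^2)\partial_y\Pi.
\end{equation}
With $m=N-p$, the operator on the right sends $y^m$ to
\[
d_p\,y^{m+1}-z(d_p-bm)\,y^m+m\big(\gamma(m-1)+b\big)y^{m-1}-z\gamma m(m-1)\,y^{m-2}.
\]
The coefficient of $y^{N-p}$ in $\Pi$ is $t^{-bN-p}\cP_p$. Moreover, $(1+z^2)\partial_z=-(1+t^2)\partial_t$, $(1+t^2)t\partial_t=s\partial_s$, and $t^2=s^2/(1-s^2)$. Comparing coefficients in (\ref{BPZ}) gives (\ref{ODE}).
\end{proof}

\subsection{The series formula}

We now define the terms of the series. Let $\Ree\gamma>0$ and $\gamma\notin\Q$, and take $(a,b)=(2\gamma,0)$, so that
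\[
\sigma_k=k+\gamma k(k+1),\qquad d_p=\gamma p(p+1).
\]
Write $[j]=\sin(\pi\gamma j)$ and $\tb xm=\prod_{i=1}^m[x+1-i]/[i]$. Empty products are equal to $1$. For $k\ge0$, set
\begin{align}
M_k&=\frac{\gamma^{\sigma_k}}{(2\pi)^k}\prod_{i=1}^k\frac{\Gamma(1+\gamma i)^2\,\Gamma(1+\gamma(i+1))\,\Gamma(1+\gamma(i-1))\,\Gamma(\gamma i)}{\Gamma(2+\gamma(k+i))\,\Gamma(1+2\gamma i)\,\Gamma(1+\gamma(2i+1))},\label{M}\\
W_k(\omega)&=\tb{2k}k^{-1}\sum_{\substack{l,m,j\ge0\\ l+m+j=k}}(-1)^{l+m}\tb{k-1}l\tb{k+1}m\tb{k+j}j\,\omega^j.\label{W}
\end{align}
The array $A^{(k)}_{n,p}$ is zero unless $n\ge0$ and $0\le p\le k+2n$. Its first row consists of the coefficients of the Jacobi polynomial
\begin{equation}\label{Jk}
\sum_pA^{(k)}_{0,p}X^p=J_k(X):={}_2F_1(-k,\,k+1+1/\gamma;\,2;\,X).
\end{equation}
For $n\ge1$, it is computed for $p=k+2n,\dots,1,0$, in this order, from
\begin{equation}\label{A}
(\sigma_k+2n-\sigma_p)A^{(k)}_{n,p}=-\gamma(p+1)(p+2)A^{(k)}_{n,p+1}-\frac\gamma4\Big(A^{(k)}_{n-1,p-1}-A^{(k)}_{n-1,p-2}\Big).
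\end{equation}
The factor on the left is nonzero because $\gamma\notin\Q$. Finally, let
\begin{equation}\label{term}
q_{k,n}(\gamma,\lambda,\omega)=M_k\,W_k(\omega)\,A^{(k)}_{n,0}\,\lambda^{\sigma_k+2n}.
\end{equation}
Each $q_{k,n}$ is meromorphic in $\Ree\gamma>0$, with poles only at rational points.

We allow $\lambda$ to lie on the Riemann surface of the logarithm, and write
\[
\cD_L=\{(\lambda,\omega):\ \Ree\log\lambda\le L,\ |\Imm\log\lambda|\le L,\ |\omega|\le L\},\qquad L\ge1.
\]
For real $\gamma_0>0$, call the numbers $\sigma_k(\gamma_0)+2n$ the \emph{exponents}. Call $R\ge2$ \emph{admissible} if its distance from every exponent is at least $1/R$. The interval $[j-1,j+2]$ contains $O(\sqrt j)$ exponents, so $[j,j+1]$ contains admissible numbers for all large $j$.

\begin{Theorem}\label{main}
There is a function $Q(\gamma,\lambda,\omega)$, holomorphic for $\Ree\gamma>0$ and $(\log\lambda,\omega)\in\C^2$, with the following properties. It is bounded on each $\cD_L$, locally uniformly in $\gamma$.
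\begin{enumerate}
\item[(i)] For all $\beta>0$, $\lambda>0$ and $\omega\in\C$,
\[
\sum_{j\ge0}E_\beta(j;\lambda)\,\omega^j=1+\frac{\omega-1}{2\pi}\int_0^\lambda Q(\beta/2,x,\omega)\,dx.
\]
\item[(ii)] If $\gamma$ is not real, or is irrational and not a Liouville number, then $Q=\sum_{k,n\ge0}q_{k,n}$. The series converges absolutely and uniformly on each $\cD_L$.
\item[(iii)] Let $\gamma_0>0$ be arbitrary. For every $R$, the limit
\[
S_R:=\lim_{\gamma\to\gamma_0}\ \sum_{\sigma_k(\gamma_0)+2n<R}q_{k,n}(\gamma,\lambda,\omega)
\]
exists. For every $L\ge1$ there is $C=C(\gamma_0,L)$ such that $|Q(\gamma_0,\lambda,\omega)-S_R|\le Ce^{-LR}$ on $\cD_L$ for all admissible $R$.
\item[(iv)] Let $\gamma_0>0$ be rational. For each exponent $e$, the sum of the $q_{k,n}$ with $\sigma_k(\gamma_0)+2n=e$ tends, as $\gamma\to\gamma_0$, to $\lambda^eH_e(\log\lambda,\omega)$ for a polynomial $H_e$. We have $Q(\gamma_0,\lambda,\omega)=\sum_e\lambda^eH_e(\log\lambda,\omega)$, absolutely and uniformly on each $\cD_L$.
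\end{enumerate}
\end{Theorem}

The proof occupies Sections~\ref{sec:recursions}--\ref{sec:extension}. Taking $\omega=0$ in (i) and (ii) gives (\ref{intro}).

\begin{Corollary}\label{cor}
For every $\beta>0$, the nearest-neighbor spacing density $p_\beta$ and the pair correlation function $\rho^{(2)}_\beta$ of $\Sine_\beta$ are given by
\[
p_\beta(\lambda)=-\partial_\lambda Q(\beta/2,\lambda,0),\qquad
\rho^{(2)}_\beta(0,\lambda)=\frac1{2\pi}\,\partial_\lambda\partial_\omega Q(\beta/2,\lambda,1),
\]
and the series in Theorem~\ref{main} may be differentiated term by term. These two functions, and all the $E_\beta(j;\lambda)$, extend holomorphically to $\Ree\beta>0$ and $\log\lambda\in\C$.
\end{Corollary}

\begin{proof}
Apply Theorem~\ref{main}\,(i) to the standard identities $p_\beta(\lambda)=2\pi\partial_\lambda^2E_\beta(0;\lambda)$ and $\EE[\cN(\lambda)(\cN(\lambda)-1)]=2\int_0^\lambda(\lambda-x)\rho^{(2)}_\beta(0,x)\,dx$. Termwise differentiation is allowed because the convergence is locally uniform in the complex variables $\log\lambda$ and $\omega$.
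\end{proof}

\section{Coefficient Recursions and Frobenius Solutions}\label{sec:recursions}

In this section we solve (\ref{ODE}) by series, first for general $(a,b,\gamma)$. Let $\Omega'$ be the subset of $\Omega$ on which
\[
d_p\ne0\quad(1\le p\le N),\qquad \sigma_k-\sigma_p\notin2\Z\quad(0\le p<k\le N).
\]
It is the complement in $\Omega$ of a locally finite union of complex hyperplanes, so it is open and connected. It contains $(2\gamma,0,\gamma)$ whenever $\Ree\gamma>0$ and $\gamma\notin\Q$.

On $\Omega'$, the triangular operator $\cJ$ has the distinct eigenvalues $\sigma_0,\dots,\sigma_N$. Since the $d_p$ do not vanish, its eigenpolynomial $J_k$ of degree $k$ can be normalized by $J_k(0)=1$. For $(a,b)=(2\gamma,0)$, this is the polynomial (\ref{Jk}).

\begin{Lemma}\label{Frobenius}
On $\Omega'$, define $U_{k,0}=J_k$ and
\begin{equation}\label{U}
(\sigma_k+2n-\cJ)U_{k,n}=K(U_{k,0}+\dots+U_{k,n-1}),\qquad n\ge1.
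\end{equation}
The series $F_k=s^{\sigma_k}\sum_nU_{k,n}s^{2n}$, $0\le k\le N$, converge for $|s|<1$, locally uniformly in $s$ and in the parameters. They form a basis of solutions of (\ref{ODE}). Moreover, there are holomorphic functions $C_0,\dots,C_N$ on $\Omega'$ such that
\begin{equation}\label{connection}
\cP_0(t)=\sum_{k=0}^NC_k\,F_k(s)\big|_{X=0}.
\end{equation}
\end{Lemma}

\begin{proof}
Locally uniformly on $\Omega'$, we have $\|(\sigma_k+2n-\cJ)^{-1}\|\le C/n$ in any fixed norm. Hence $\|U_{k,n}\|\le\frac Cn\sum_{i<n}\|U_{k,i}\|$, and $\|U_{k,n}\|$ grows at most polynomially. Equation (\ref{U}) says that $F_k$ solves (\ref{ODE}). The $F_k$ are linearly independent because $s^{-\sigma_k}F_k\to J_k$ as $s\to0$.

The coefficient of $X^p$ in (\ref{ODE}) expresses $d_{p+1}\cP_{p+1}$ through $\cP_0,\dots,\cP_p$ and $\partial_s\cP_p$. Starting from $\cP_0$, the equations with $p<N$ therefore extend $\cP_1,\dots,\cP_N$ holomorphically to all of $\Omega'$. The equation with $p=N$ continues to hold by the identity theorem. Thus $\cP$ solves (\ref{ODE}) throughout $\Omega'$, and its coordinates $C_k$ in the basis $(F_k)$ are holomorphic by Cramer's rule.
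\end{proof}

For $(a,b)=(2\gamma,0)$ we rescale by $\lambda=2Ns$ and put $V^N_{k,n}=(2N)^{-2n}U_{k,n}$. Then (\ref{U}) becomes
\begin{equation}\label{V}
(\sigma_k+2n-\cJ)V^N_{k,n}=\sum_{j=1}^n(2N)^{-2j}KV^N_{k,n-j},\qquad V^N_{k,0}=J_k.
\end{equation}

\begin{Lemma}\label{limit}
Fix $k$ and $n$. For $N\ge k$, the function $V^N_{k,n}(0)$ is rational in $\gamma$. Its poles in $\Ree\gamma>0$ lie in a discrete set of rational numbers that does not depend on $N$. Away from this set, $V^N_{k,n}(0)\to A^{(k)}_{n,0}$ locally uniformly as $N\to\infty$.
\end{Lemma}

\begin{proof}
By induction, $\deg V^N_{k,n}\le k+2n$. So we only divide by the numbers
\begin{equation}\label{divisor}
\sigma_k+2i-\sigma_p=2i-(p-k)-\gamma(p-k)(p+k+1),\qquad 1\le i\le n,\quad p\le\min\{N,k+2n\}.
\end{equation}
On polynomials of bounded degree, (\ref{K}) shows that $(2N)^{-2}K$ converges to multiplication by $-\frac\gamma4X(1-X)$. The terms with $j\ge2$ in (\ref{V}) therefore tend to zero. By (\ref{J}), the limiting recursion is (\ref{A}).
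\end{proof}

\begin{Remark}
The recursion (\ref{A}) says that $\psi=\sum_{n,p}A^{(k)}_{n,p}\lambda^{\sigma_k+2n}X^p$ solves $\lambda\partial_\lambda\psi=\cJ\psi-\frac{\gamma\lambda^2}4X(1-X)\psi$. This is a confluent form of the non-stationary Heun equation, for which series solutions were constructed by Atai and Langmann \cite{AL}.
\end{Remark}

\section{Degeneration of the Arc}\label{sec:degeneration}

We now compute the constants $C_k$ in (\ref{connection}). For suitable negative $a$ and $b$, exactly $k$ particles follow the arc as it shrinks, and $C_k$ is the leading coefficient of $\cP_0$.

\subsection{The integral near the arc}

The following evaluation uses the contour argument of Dotsenko and Fateev \cite{DF}.

\begin{Lemma}\label{chamber}
Let $k\ge1$, $0<\gamma<1/k$, and let $a,b,c>-1$ satisfy $a+b+c+2\gamma(k-1)=-2$. For $l+m+j=k$, let $I(l,m,j)$ be the integral of $|\Delta(v)|^{2\gamma}\prod_i|v_i|^c|1-v_i|^b$ over those $v_1<\dots<v_k$ that have $l$ points in $(-\infty,0)$, $m$ points in $(0,1)$, and $j$ points in $(1,\infty)$. Then $I(0,0,k)$ equals the right side of (\ref{Selberg}), and
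\begin{equation}\label{I}
I(l,m,j)=I(0,0,k)\,\frac{B(b,l)\,B(a,m)\,B(c,j)}{B(c,k)},\qquad
B(x,m):=\prod_{i=1}^m\frac{\sin\pi(x+\gamma(k-i))}{[i]}.
\end{equation}
\end{Lemma}

\begin{proof}
The first claim follows from the substitution $v_i=1/x_i$. For the second, let $l+m+j=k-1$, and fix $k-1$ points $v_i$ with these occupation numbers. The function $\zeta^c(\zeta-1)^b\prod_i(\zeta-v_i)^{2\gamma}$ is holomorphic in the upper half-plane and is $O(|\zeta|^{-2-a})$ at infinity. Its integral along the real line therefore vanishes. Moving to the left past a singular point with exponent $\alpha$ multiplies its phase by $e^{i\pi\alpha}$.

Multiply this vanishing integral by the weight of the $k-1$ points, and integrate over them. In each of the three intervals, the phases of the possible positions of $\zeta$ form a geometric progression with ratio $e^{2\pi i\gamma}$. Summing these progressions and removing a common factor, we obtain
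\[
e^{-i\xi_b}[j+1]\,I(l,m,j+1)+[m+1]\,I(l,m+1,j)+e^{i\xi_c}[l+1]\,I(l+1,m,j)=0,
\]
where $\xi_b=\pi(b+\gamma(m+j))$ and $\xi_c=\pi(c+\gamma(l+m))$. Put $\xi_a=\pi(a+\gamma(l+j))$. The three angles lie in $(-\pi,0)$ and add up to $-2\pi$. Taking imaginary and real parts gives
\[
\frac{[l+1]\,I(l+1,m,j)}{\sin\xi_b}=\frac{[m+1]\,I(l,m+1,j)}{\sin\xi_a}=\frac{[j+1]\,I(l,m,j+1)}{\sin\xi_c}.
\]
These relations determine every $I$ from $I(0,0,k)$, and the right side of (\ref{I}) satisfies them.
\end{proof}

\subsection{The connection constants}

For $(a,b)=(2\gamma,0)$ and $\lambda=2Ns$, define $Q_N(\gamma,\lambda,\omega)=\cP_0(t)/Z_N(\nu)$. By (\ref{Cauchy}), $Z_N(\nu)\ne0$ for $\Ree\gamma>0$. Since $\cP$ solves the linear system (\ref{ODE}), $Q_N$ extends to a holomorphic function of $(\gamma,\log\lambda,\omega)$ in the region $\Ree\gamma>0$, $|\lambda|<2N$. Note that this region includes the rational values of $\gamma$.

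\begin{Proposition}\label{finite}
For $\Ree\gamma>0$, $\gamma\notin\Q$ and $|\lambda|<2N$,
\begin{equation}\label{QN}
Q_N=\sum_{k=0}^N\sum_{n\ge0}q^N_{k,n},\qquad
q^N_{k,n}:=M_k\,W_k(\omega)\,\Theta_{N,k}\,V^N_{k,n}(0)\,\lambda^{\sigma_k+2n},
\end{equation}
where
\begin{equation}\label{Theta}
\Theta_{N,k}=\prod_{i=1}^k\frac{N+1-i}N\cdot\frac{\Gamma(1+\gamma(N+1+i))}{(\gamma N)^{2\gamma i}\,\Gamma(1+\gamma(N+1-i))}.
\end{equation}
\end{Proposition}

\begin{proof}
Fix $0\le k\le N$, and let $\varepsilon_j=\sigma_j-\sigma_{j-1}=1+a+b+2\gamma(j-1)$. Consider the real points of $\Omega'$ at which
\[
a,b\in(-1,0),\qquad 0<\gamma<\frac1{2N},\qquad \varepsilon_j<0\ \ (1\le j\le k),\qquad \varepsilon_j>0\ \ (k<j\le N).
\]
They form a nonempty open subset of $\R^3$. On this set, $\sigma_k$ is strictly smaller than every other $\sigma_p$, so $C_k=\lim_{t\to0}t^{-\sigma_k}\cP_0(t)$ by (\ref{connection}).

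To compute the limit, restrict the integral to $|u_1|\ge\dots\ge|u_N|$ and multiply by $N!$. On this region $|\Delta(u)|\le C\prod_j\langle u_j\rangle^{N-j}$, so
\begin{equation}\label{dominate}
|\Phi(u)|\le C\prod_{j=1}^N\langle u_j\rangle^{-1-\varepsilon_j}|1-tu_j|^b.
\end{equation}
For $j\le k$, substitute $u_j=v_j/t$. Since $\varepsilon_j>-1$, the $j$-th factor times $du_j$ is at most $t^{\varepsilon_j}|v_j|^{-1-\varepsilon_j}|1-v_j|^b\,dv_j$. This is integrable at $0$ because $\varepsilon_j<0$, and at infinity because $a>-1$. The powers of $t$ multiply to $t^{\sigma_k}$. For $j>k$, the $j$-th factor converges in $L^1(\R)$ to $\langle u_j\rangle^{-1-\varepsilon_j}$. Indeed, it is dominated on $|u_j|\le1/(2t)$, and the rest of the line contributes $O(t^{\varepsilon_j})$.

We may thus apply the generalized dominated convergence theorem. In the limit the two groups of variables decouple. The last $N-k$ variables give $Z_{N-k}(\nu)/(N-k)!$. Each of the first $k$ variables acquires the factor $|v_j|^c$, where
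\[
c=-2\nu+2\gamma(N-k)=-2-a-b-2\gamma(k-1).
\]
For $k\ge1$ we have $c=-1-\varepsilon_k>-1$, so Lemma~\ref{chamber} applies. With the convention $I(0,0,0)=1$, we obtain
\begin{equation}\label{Ck}
C_k=\frac{N!}{(N-k)!}\,Z_{N-k}(\nu)\sum_{l+m+j=k}\omega^jI(l,m,j).
\end{equation}
By (\ref{Selberg}), (\ref{Cauchy}) and (\ref{I}), the right side is meromorphic on $\Omega$. Since $\Omega'$ is connected, (\ref{Ck}) holds on all of $\Omega'$.

Now take $(a,b)=(2\gamma,0)$ with $\gamma\notin\Q$. Then $c=-2-2\gamma k$, and
\[
B(b,l)=\tb{k-1}l,\qquad B(a,m)=\tb{k+1}m,\qquad B(c,j)=(-1)^j\tb{k+j}j.
\]
So the sum in (\ref{Ck}) equals $I(0,0,k)\,W_k(\omega)$, with
\[
I(0,0,k)=\prod_{i=1}^k\frac{\Gamma(1+\gamma(i+1))\,\Gamma(1+\gamma(i-1))\,\Gamma(\gamma i)}{\Gamma(2+\gamma(k+i))\,\Gamma(\gamma)}.
\]
Since $\nu=1+\gamma N$, formula (\ref{Cauchy}) gives
\[
\frac{Z_{N-k}(\nu)}{Z_N(\nu)}=\frac{2^{\sigma_k}\Gamma(1+\gamma)^k}{(2\pi)^k}\prod_{i=1}^k\frac{\Gamma(1+\gamma i)^2}{\Gamma(1+2\gamma i)\,\Gamma(1+\gamma(2i+1))}\cdot\frac{\Gamma(1+\gamma(N+1+i))}{\Gamma(1+\gamma(N+1-i))}.
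\]
Multiplying these expressions and using $\sigma_k=k+\sum_{i=1}^k2\gamma i$, we find
\[
C_k/Z_N(\nu)=(2N)^{\sigma_k}M_k\,W_k(\omega)\,\Theta_{N,k}.
\]
Together with (\ref{connection}) and $\lambda=2Ns$, this is (\ref{QN}).
\end{proof}

\section{Coefficient Estimates}\label{sec:estimates}

From now on, $(a,b)=(2\gamma,0)$. In this section, $\gamma$ ranges over a fixed compact set $\cK\subset\{\Ree\gamma>0\}$, and $\gamma_-=\min_{\cK}\Ree\gamma$. Constants may depend on $\cK$, but never on $N$, $k$, $n$, or the number $\delta$ introduced below.

We measure polynomials by the norm $\|\sum_px_pJ_p\|=\sum_p|x_p|$. Since $J_p(0)=1$, we have $|f(0)|\le\|f\|$.

\begin{Lemma}\label{operator}
There is $C_*\ge2$ such that $\|Kf\|\le C_*N^2\|f\|$ whenever $\deg f\le N$.
\end{Lemma}

\begin{proof}
Let $\mu=1/\gamma$, so that $\Ree\mu>0$. The three-term recurrence of the Jacobi polynomials reads
\[
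-XJ_p=\alpha_pJ_{p+1}-(\alpha_p+\alpha_p')J_p+\alpha'_pJ_{p-1},
\]
\[
\alpha_p=\frac{(p+1+\mu)(p+2)}{(2p+1+\mu)(2p+2+\mu)},\qquad
\alpha'_p=\frac{p(p-1+\mu)}{(2p+\mu)(2p+1+\mu)}.
\]
These coefficients are bounded, so multiplication by $X$ is a bounded operator. Let $\deg f\le N$. The operator $\cJ$ is diagonal in the basis $(J_p)$, so $\|\cJ f\|\le CN^2\|f\|$. The commutator $\cJ X-X\cJ$ is tridiagonal, and its entries are those of $X$ multiplied by $\sigma_{p\pm1}-\sigma_p=O(p+1)$ or by $0$. Thus $\|(\cJ X-X\cJ)f\|\le CN\|f\|$.

Put $D=X(1-X)\partial_X$. Applying both sides to $X^p$ verifies the identities
\[
\cJ X-X\cJ=-2\gamma D-2\gamma+(2\gamma+1)X,
\]
\[
K=X^2\cJ+\big(1+(2\gamma N+1)X\big)D-\gamma N(N-1)X(1-X).
\]
The first gives $\|Df\|\le CN\|f\|$, and the second then gives the lemma.
\end{proof}

For $0<\delta\le1/2$ and $\tau\ge1$, we say that $\gamma$ is \emph{$(\delta,\tau)$-good} if
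\[
\dist(h\gamma,\Z)\ge\delta h^{-\tau}\qquad\text{for all integers }h\ge1.
\]
A number is good for some $(\delta,\tau)$ exactly when it is not real, or is irrational and not a Liouville number. We set $q^N_{k,n}=0$ for $k>N$.

\begin{Proposition}\label{bound}
Given $\cK$, $\tau\ge1$ and $L\ge1$, there are $C$ and $N_0$ such that
\begin{equation}\label{mainbound}
|q^N_{k,n}|\le\exp\big(C\log^2\delta-L(k^2+n)\big)
\end{equation}
for all $N\ge N_0$, all $k,n\ge0$, all $(\lambda,\omega)\in\cD_L$, and all $(\delta,\tau)$-good $\gamma\in\cK$. For fixed $k$ and $n$, we have $q^N_{k,n}\to q_{k,n}$ uniformly on $\cD_L$, and locally uniformly in $\gamma$ away from the discrete set of possible poles. In particular, (\ref{mainbound}) also holds for $q_{k,n}$.
\end{Proposition}

\begin{proof}
\emph{The recursion.} Let $\Lambda\ge1$ be a number to be chosen below, and let $N\ge\Lambda$. Fix $k\le N$ and put
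\[
v_n=\Lambda^{2n}\|V^N_{k,n}\|,\qquad r_n=\max_{0\le p\le N}|\sigma_k+2n-\sigma_p|^{-1},\qquad \Lambda_*=C_*\Lambda^2.
\]
By (\ref{V}) and Lemma~\ref{operator},
\[
v_n\le r_nC_*N^2\sum_{j=1}^n\Big(\frac\Lambda{2N}\Big)^{2j}v_{n-j}\le\Lambda_*r_n\max_{i<n}v_i.
\]
Since $v_0=1$, induction gives $v_n\le\prod_{i=1}^n\max\{1,\Lambda_*r_i\}$.

The $i$-th factor exceeds $1$ only if $|\sigma_k+2i-\sigma_p|<\Lambda_*$ for some $p$. If $p\le k$, then $\Ree(\sigma_k+2i-\sigma_p)\ge2i$. This case concerns at most $\Lambda_*$ values of $i$, and the divisor is at least $2$. If $p>k$, let $h=(p-k)(p+k+1)$. Taking real parts in (\ref{divisor}) gives $\gamma_-h\le2n+\Lambda_*$. Since $h\ge(p-k)^2$, there are at most $C\sqrt{n+1}$ such $p$. Each of them concerns at most $\Lambda_*+1$ values of $i$, and by (\ref{divisor}) the divisor is at least $\delta h^{-\tau}$. Consequently,
\[
v_n\le\big(C(n+1)^\tau/\delta\big)^{C\sqrt{n+1}}\le\exp(n+C\log^2\delta).
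\]
In the last step we used $C\sqrt{n+1}\,|\log\delta|\le\frac12(n+1)+\frac12C^2\log^2\delta$, and absorbed constants by means of $\delta\le1/2$. Hence
\begin{equation}\label{Vbound}
|V^N_{k,n}(0)|\le\Lambda^{-2n}\exp(n+C\log^2\delta),
\end{equation}
where $C$ depends on $\Lambda$.

\emph{The constants.} Let $1\le k\le N$; for $k=0$ all three constants equal $1$. For $c\in\{0,1,2\}$ and $1\le x\le3k$, Stirling's formula gives $\log\Gamma(c+\gamma x)=\gamma x\log k+O(k)$. In the $i$-th factor of (\ref{M}), the values of $x$ add up to $5i$ in the numerator and to $k+5i+1$ in the denominator. Therefore
\begin{equation}\label{Mbound}
|M_k|\le\exp(-\gamma_-k^2\log k+Ck^2).
\end{equation}

Since $|\sin\pi z|\ge2\dist(z,\Z)$ for $z\in\C$, we have $\delta j^{-\tau}\le|[j]|\le e^{Cj}$ for $j\ge1$. Each of the at most $(k+1)^2$ terms of $W_k$ contains $2k$ sines in the numerator and $2k$ sines in the denominator, all with indices at most $2k$. So for $|\omega|\le L$,
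\begin{equation}\label{Wbound}
|W_k(\omega)|\le e^{Ck^2}\delta^{-2k}\le\exp(Ck^2+C\log^2\delta).
\end{equation}

For $x\ge1$ we have $(\Gamma'/\Gamma)(1+\gamma x)=\log(\gamma x)+O(1/x)$. Hence the logarithm of the second fraction in (\ref{Theta}) is
\[
\gamma\int_{N+1-i}^{N+1+i}\Big(\log\frac xN+O\Big(\frac1x\Big)\Big)dx.
\]
The interval of integration lies in $[1,3N]$ and contains $N$, so the mean of $|\log(x/N)|$ over it is bounded. The integral is therefore $O(i)$, and it tends to $0$ when $i$ is fixed and $N\to\infty$. Thus
\begin{equation}\label{Thetabound}
|\Theta_{N,k}|\le e^{Ck^2},\qquad \lim_{N\to\infty}\Theta_{N,k}=1\quad\text{uniformly on }\cK.
\end{equation}

\emph{Conclusion.} Since $\Ree\sigma_k\ge0$, on $\cD_L$ we have $|\lambda^{\sigma_k+2n}|\le e^{C'(k^2+n)}$, where $C'$ depends only on $\cK$ and $L$. Choose $\Lambda$ with $2\log\Lambda\ge C'+L+1$, and take $N_0\ge\Lambda+e^L$. Multiplying (\ref{Vbound})--(\ref{Thetabound}) gives (\ref{mainbound}), because $\gamma_-k^2\log k$ exceeds any multiple of $k^2$ up to a constant. The convergence of $q^N_{k,n}$ follows from Lemma~\ref{limit} and (\ref{Thetabound}).
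\end{proof}

\section{Extension to All $\beta>0$}\label{sec:extension}

Proposition~\ref{bound} applies only to good values of $\gamma$. To reach the others, we use the fact that $Q_N$ is holomorphic in the whole half-plane $\Ree\gamma>0$.

\subsection{Good contours and cancellation of poles}

\begin{Lemma}\label{contour}
Let $\gamma_0>0$. There is $c>0$ such that, for each $0<\eta\le\gamma_0/4$, the point $\gamma_0$ is enclosed by a rectangle $\Gamma_\eta\subset\{|\gamma-\gamma_0|\le2\eta\}$ all of whose points are $(c\eta,3)$-good.
\end{Lemma}

\begin{proof}
The points of $[\gamma_0/2,3\gamma_0/2]$ that are not $(\delta,3)$-good form a set of measure at most $\sum_h(h\gamma_0+2)\,2\delta h^{-4}\le C\delta$. If $\delta=c\eta$ with $c$ small, we can therefore choose good points $x_-\in[\gamma_0-\eta,\gamma_0-\eta/2]$ and $x_+\in[\gamma_0+\eta/2,\gamma_0+\eta]$. Take the rectangle with corners $x_\pm\pm i\eta$. Its points are good because $\dist(h\gamma,\Z)$ is at least $\dist(h\Ree\gamma,\Z)$ and at least $|\Imm\gamma|$.
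\end{proof}

\begin{Lemma}\label{cancel}
Let $\gamma_1>0$ be rational and $e\in\R$. The finite sum $G_e$ of the $q_{k,n}$ with $\sigma_k(\gamma_1)+2n=e$ is holomorphic at $\gamma=\gamma_1$.
\end{Lemma}

\begin{proof}
Fix $N$ and $\omega$, and let $G^N_e$ be the corresponding sum of the $q^N_{k,n}$. By (\ref{W}) and (\ref{divisor}), the poles of all the $q^N_{k,n}$ are rational numbers with denominator at most $N(N+1)$. Take a circle around $\gamma_1$ so small that no other such number lies on or inside it. By Lemma~\ref{Frobenius}, the series (\ref{QN}) converges uniformly on this circle for $0<\lambda\le1$. Since $Q_N$ is holomorphic, for every integer $j\ge0$ we have
\[
0=\oint(\gamma-\gamma_1)^jQ_N\,d\gamma=\sum_e\oint(\gamma-\gamma_1)^jG_e^N\,d\gamma=\sum_e\lambda^eh_{e,j}(\log\lambda).
\]
The $h_{e,j}$ are polynomials, by the residue theorem. The exponents $e$ form a discrete subset of $[0,\infty)$, and for each $n_0$, the terms with $n\ge n_0$ contribute $O(\lambda^{2n_0})$ as $\lambda\to0$. If $e$ were the smallest exponent with $h_{e,j}\ne0$, the last sum would be $\lambda^eh_{e,j}(\log\lambda)+o(\lambda^e)$, which is not identically zero. Hence all $h_{e,j}$ vanish, and $G^N_e$ is holomorphic at $\gamma_1$.

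Now fix $e$. Only finitely many pairs $(k,n)$ are involved. By Lemma~\ref{limit}, there is a closed disk around $\gamma_1$, independent of $N$, in which their terms have no pole other than $\gamma_1$. On its boundary $G^N_e\to G_e$ uniformly, by Proposition~\ref{bound}. So $G_e$ has no polar part at $\gamma_1$.
\end{proof}

\subsection{Passage to the limit}

\begin{proof}[Proof of Theorem~\ref{main}]
Every $\gamma_0$ with $\Ree\gamma_0>0$ is enclosed by a contour $\Gamma$ whose points are $(\delta,3)$-good for a single $\delta$. For real $\gamma_0$ this is Lemma~\ref{contour}, and otherwise a small circle will do. By Propositions~\ref{finite} and~\ref{bound}, $Q_N\to\sum_{k,n}q_{k,n}$ uniformly on $\Gamma\times\cD_L$, and the limit is bounded. By the maximum principle, $Q_N$ also converges uniformly inside $\Gamma$. We define
\begin{equation}\label{Qdef}
Q=\lim_{N\to\infty}Q_N.
\end{equation}
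The convergence is uniform on each $\cD_L$, locally uniformly in $\Ree\gamma>0$. So $Q$ is holomorphic and has the stated bounds.

(i) Let $\gamma=\beta/2$. By (\ref{Palm}) and (\ref{TN}), for large $N$,
\[
\EE\,\omega^{\cN_{N+1}(\lambda/(N+1))}=1+\frac{\omega-1}{2\pi}\int_0^\lambda Q_N\Big(\gamma,\,2N\sin\frac x{2N+2},\,\omega\Big)dx.
\]
For $|\omega|\le1$, the left side tends to $\EE\,\omega^{\cN(\lambda)}$ by (\ref{KS}). The right side converges by (\ref{Qdef}) and bounded convergence. This proves (i) for $|\omega|\le1$. The right side of (i) is entire in $\omega$, so its Taylor series converges everywhere, and (i) holds for all $\omega$.

(ii) Such a $\gamma$ is good. Apply Propositions~\ref{finite} and~\ref{bound} with $\cK=\{\gamma\}$, and let $N\to\infty$.

(iii) Let $\mathcal I_R=\{(k,n):\sigma_k(\gamma_0)+2n<R\}$, and let $S_R(\gamma)$ be the sum of the $q_{k,n}$ over $\mathcal I_R$. This function is holomorphic at $\gamma_0$: for rational $\gamma_0$ by Lemma~\ref{cancel}, and otherwise because no term has a pole there. So the limit $S_R$ exists.

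Suppose that $R$ is admissible, and put $\eta=\gamma_0/(10R^2)$. Let $\gamma_1$ be real with $|\gamma_1-\gamma_0|\le2\eta$. If $\gamma_0k(k+1)\le4R$, then $|\sigma_k(\gamma_1)-\sigma_k(\gamma_0)|\le8\eta R/\gamma_0<1/R$. For all other $k$, both $\sigma_k(\gamma_0)$ and $\sigma_k(\gamma_1)$ exceed $2R$. Hence
\[
\mathcal I_R=\{(k,n):\sigma_k(\gamma_1)+2n<R\}.
\]
By Lemma~\ref{cancel}, $S_R(\gamma)$ is therefore holomorphic at every rational point inside the rectangle $\Gamma_\eta$, and so it is holomorphic on and inside $\Gamma_\eta$.

On $\Gamma_\eta$, part (ii) shows that $Q-S_R(\gamma)$ is the sum of the $q_{k,n}$ with $(k,n)\notin\mathcal I_R$. These pairs satisfy $k^2+n\ge c'R$, where $c'=1/(2+2\gamma_0)$. Apply Proposition~\ref{bound} with $\cK=\{|\gamma-\gamma_0|\le\gamma_0/2\}$, $\tau=3$, $\delta=c\eta$, and a number $L'\ge L$ in place of $L$. It gives
\[
|Q-S_R(\gamma)|\le C\exp\big(C\log^2R-\tfrac12c'L'R\big)\qquad\text{on }\Gamma_\eta\times\cD_L,
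\]
with $C$ independent of $R$. By the maximum principle, the same bound holds at $\gamma=\gamma_0$. Taking $L'$ large proves (iii).

(iv) The limits exist by Lemma~\ref{cancel}. Expanding $\lambda^{\sigma_k(\gamma)}$ in powers of $\gamma-\gamma_0$ shows that they have the stated form. If $\gamma_0$ has denominator $h$, all exponents lie in $h^{-1}\Z$. Thus $R_\pm=e\pm1/(2h)$ are admissible for every large exponent $e$, and $\lambda^eH_e=S_{R_+}-S_{R_-}$. By (iii), this is $O(\exp(-Le))$ on $\cD_L$, and the partial sums converge to $Q$.
\end{proof}

\section{First Terms and Special Values of $\beta$}\label{sec:special}

The function $\sin(\lambda X/2)/(\lambda X/2)$ solves the recursion (\ref{A}) with $k=0$, and it equals $1$ at $X=0$. So the terms with $k=0$ add up to $1$. From (\ref{M})--(\ref{A}) we also obtain
\[
W_1(\omega)=\omega-1,\qquad W_2(\omega)=(\omega-1)\Big(\omega-\frac1{\cos\pi\beta}\Big),
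\]
\[
M_1=\frac{(\beta/2)^\beta\,\Gamma(1+\beta/2)^3}{2\pi\,\Gamma(2+\beta)\,\Gamma(1+3\beta/2)},\qquad
A^{(1)}_{1,0}=-\frac{\beta^2(\beta+1)}{40(2\beta-1)(\beta+3)}.
\]
Thus the series for the probability that a spacing exceeds $\lambda$ begins with
\begin{equation}\label{first}
Q(\beta/2,\lambda,0)=1-M_1\lambda^{1+\beta}\big(1+A^{(1)}_{1,0}\lambda^2+\cdots\big)+\frac{M_2}{\cos\pi\beta}\,\lambda^{2+3\beta}\big(1+A^{(2)}_{1,0}\lambda^2+\cdots\big)+\cdots.
\end{equation}

\begin{Example}
For $\beta=1$, we find $M_1=1/48$ and $M_2=1/(43200\pi)$, together with
\[
A^{(1)}_{1,0}=-\frac1{80},\qquad A^{(1)}_{2,0}=\frac1{13440},\qquad A^{(2)}_{1,0}=-\frac1{98}.
\]
In the variable $x=\lambda/(2\pi)$, the spacing density is therefore
\[
\frac{\pi^2}6x-\frac{\pi^4}{60}x^3+\frac{\pi^4}{270}x^4+\frac{\pi^6}{1680}x^5-\frac{\pi^6}{4725}x^6+\cdots.
\]
This agrees with the classical expansion for the orthogonal ensemble \cite{Mehta}.
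\end{Example}

\begin{Example}
For $\beta=6$, Corollary~\ref{cor} gives
\[
\rho^{(2)}_6(0,\lambda)=\frac{27\lambda^6}{179200\,\pi^2}\Big(1-\frac9{110}\lambda^2+\cdots\Big),
\]
in agreement with the series of Qu and Valk\'o \cite{QV}.
\end{Example}

\begin{Example}
At $\beta=1/2$, the exponents $3+\beta$ and $2+3\beta$ in (\ref{first}) coincide, and both coefficients have a simple pole. Formula (\ref{M}) gives $M_2=3\pi M_1/2240$ at this point, so the residues cancel, as Lemma~\ref{cancel} requires. A logarithm remains:
\[
Q(1/4,\lambda,0)=1-M_1\lambda^{3/2}-\frac{3M_1}{1120}\,\lambda^{7/2}\log\lambda+O(\lambda^{7/2}),\qquad\lambda\to0.
\]
\end{Example}

\end{document}
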